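# Module models determine the rational homotopy type of iterated joins

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernández Suárez, Ghienne, Kahl and Vandembroucq computed module models of the iterated fiber joins of a fibration $p$ from a semifree module model of $p$. We prove that the same module determines all these joins as commutative algebras, and hence up to fiberwise rational homotopy equivalence, although it does not determine $p$ itself. It therefore determines the rational sectional category of $p$, apart from the distinction between $0$ and $1$. For $n>\operatorname{Msecat}p$ we identify the $n$th join: it is modeled by their module with a square-zero multiplication. This range is optimal in general. For the fibrations defining category and the topological complexity of a finite complex, it extends to $n=\operatorname{Msecat}p$.

## 1 Introduction

A fibration $p\colon E\to B$ has *sectional category* at most $n$ if $B$ is the union of $n+1$ open sets over which $p$ has sections. This notion is due to Schwarz [16]. For the based path fibration $ev_1\colon PX\to X$ it gives the Lusternik–Schnirelmann category, and for $ev_{0,1}\colon X^I\to X\times X$ it gives Farber's topological complexity [10]. Over a normal base, $\operatorname{secat}p\le n$ exactly when the join map $j^np\colon *^n_BE\to B$, formed from $n+1$ copies of $p$, has a section.

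Fassò Velenik [11] characterized the rational sectional category $\operatorname{secat}_0p$ using commutative algebra models of $p$. Smaller descriptions were found by Félix and Halperin [12] for category, and by Carrasquel-Vera [3] for maps with a homotopy retraction.

Fernández Suárez, Ghienne, Kahl and Vandembroucq [14] forget the multiplication on the cochains of $E$. They keep only a semifree module $M=A\oplus A\otimes X$ over a model $A$ of $B$. From it they construct a module model $*^nM$ of $j^np$, which computes a lower bound $\operatorname{Msecat}p$ for $\operatorname{secat}_0p$. This bound has been studied further in [4, 6, 7]. It is exact for $ev_1$ by Hess's theorem [15], but not for the $S^2$-fibration of Stanley [17].

Our main result is that forgetting the multiplication loses nothing about the iterated joins. After preparations in sections 2 and 3, we show in section 4 that for every $n\ge1$, a unit-preserving map of *modules* induces a map of *algebras* between the $n$th joins (Theorem 4.1). Thus two fibrations with the same module model have fiberwise rationally equivalent $n$th joins for all $n\geq 1$ (Corollary 4.2). This strengthens [14, Theorem 4.2(ii)] under the same hypotheses. The statement fails for $n=0$ and for joins of two unrelated fibrations.

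In section 5 we deduce an exact counterpart of the criterion for $\operatorname{Msecat}$. The differential of $*^nM$ has a term $\pm d_0x_0\cdots d_0x_n$ in $A$. By [14], $\operatorname{Msecat}p\le n$ if and only if this term is null-homotopic. We prove, for $n\ge1$, that $\operatorname{secat}_0p\le n$ if and only if a change of model makes it vanish identically (Theorem 5.1).

In section 6 we identify the algebra structure for $n>\operatorname{Msecat}p$: the join is a trivial square-zero extension of $A$ (Corollary 6.4). This is impossible for $n<\operatorname{Msecat}p$. For $n=\operatorname{Msecat}p$ it can fail even when $j^np$ has a section (Example 6.5). In section 7 we show that it does hold at this value for $ev_1$, and for $ev_{0,1}$ when $X$ has finite dimensional cohomology.

Several classical ideas enter the proofs. The splittings in section 3 imitate the simplicial connections of Dupont [9], and their use resembles Bott's vanishing argument [1]. Their choice in section 4 is a version of the Alexander–Whitney diagonal. Lemma 6.2 is a variant of Sullivan's weight argument for formality [18].

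## 2 Joins of modules and joins of algebras

This section compares the join of [14] with the usual algebra model of a join.

We work over $\mathbb Q$ and use the Koszul sign rule. The base and total space of $p$ are always simply connected and of finite type. *Algebra* means non-negatively graded commutative cochain algebra. We use the model structure on algebras in which fibrations are surjections [2]. Modules are differential graded, $D(A)$ is the derived category of $A$-modules, and $s^{-n}$ raises degrees by $n$.

Let $M=A\oplus A\otimes X$ be a semifree extension of an algebra $A$, and put $\bar M=M/A$. A *unital map* of such extensions is a module morphism sending $1$ to $1$.

A *splitting* of $M$ is an $A$-linear map $r\colon M\to A$ of degree $0$ with $r(1)=1$. It need not commute with $d$. Its *defect* $rd-dr$ is an $A$-linear chain map $\bar M\to A$ of degree $1$. The defect of the projection along $A\otimes X$ is denoted $d_0$. The $n$-fold join of [14] is
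$$*^nM=A\oplus N,\qquad N=s^{-n}\bar M^{\otimes_A(n+1)}.$$
Its differential is the sum of the differentials of $A$ and $N$ and of the map $\pm d_0^{\otimes(n+1)}\colon N\to A$. The sign depends only on $n$.

Given a quasi-isomorphism $A\to A_{PL}(B)$, a *module model* of $p$ is a semifree extension $M$ with a unital quasi-isomorphism $M\to A_{PL}(E)$. A relative Sullivan model is an example. By lifting, any two module models admit unital quasi-isomorphisms in both directions.

**Theorem 2.1** [14, Theorems 4.2 and 5.4]. *If $M$ is a module model of $p$, then $*^nM$ is a module model of $j^np$. Moreover, $\operatorname{Msecat}p\le n$ if and only if $A\to *^nM$ has an $A$-module retraction.*

Call an $A$-algebra *semifree* if its underlying module is a semifree extension of $A$. Let $P$ be the algebra of piecewise polynomial forms on $[0,1]$ with rational breakpoints.

**Definition 2.2.** For a semifree $A$-algebra $M$, put $J_0(M)=M$ and
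$$J_n(M)=\{\omega\in P\otimes J_{n-1}(M)\otimes_AM\ :\ \omega(0)\in M,\ \omega(1)\in J_{n-1}(M)\}.$$

This is a subalgebra of $P^{\otimes n}\otimes M^{\otimes_A(n+1)}$. We number the copies of $M$ from $0$ to $n$, and write $t_k$ for the interval coordinate introduced with the $k$th copy. The degree in $P^{\otimes n}$ is called the *form degree*. It is at most $n$.

Choose splittings $r_0,\dots,r_n$, one for each copy of $M$. They give a decomposition of graded $A$-modules
$$J_n(M)=\bigoplus_{S\subset\{0,\dots,n\}}\Omega_S\otimes\bar M^{\otimes_AS}.\tag{1}$$
The subcomplexes $\Omega_S\subset P^{\otimes n}$ depend only on $n$ and $S$, and decrease as $S$ increases. For $n=0$ they equal $\mathbb Q$. For $n>0$, let $\Omega'$ be the complex belonging to $S\setminus\{n\}$ at the preceding stage. Then $\Omega_S$ consists of the $\omega\in P\otimes\Omega'$ satisfying:

- $\omega(0)=0$ if $S\setminus\{n\}\neq\emptyset$, and $\omega(0)\in\mathbb Q$ otherwise;
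- $\omega(1)=0$ if $n\in S$.

The first condition alone defines a complex with cohomology $0$ or $\mathbb Q$, respectively, and evaluation at $1$ maps this complex onto $\Omega'$. By induction, $H(\Omega_\emptyset)=\mathbb Q$, the cohomology of $\Omega_{\{0,\dots,n\}}$ is $\mathbb Q$ in degree $n$, and all other $\Omega_S$ are acyclic.

The differential in (1) is $\partial+\delta$. Here $\partial$ is the tensor product differential on each summand, and $\delta$ is the sum of the defects $\delta_j$ of the $r_j$, each applied to its own factor. Thus $\delta$ lowers $|S|$ by one. It follows that $J_n(M)$ is semifree. It also follows from (1) that $J_n$ commutes with any base change $A\to C$.

**Proposition 2.3.** *If $M$ is a relative Sullivan model of $p$, then $J_n(M)$ and $A_{PL}(*^n_BE)$ are weakly equivalent $A$-algebras.*

*Proof.* This is the standard construction. By induction and [13, §15(c)], $J_{n-1}(M)\otimes_AM$ models the fiber product of $*^{n-1}_BE$ and $E$. The join is the homotopy pushout of the two projections, and $A_{PL}$ takes homotopy pushouts to homotopy pullbacks [13, 13.5]. Definition 2.2 is that homotopy pullback. ∎

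**Lemma 2.4.** *Let $G=A\oplus N$ be obtained from $*^nM$ by replacing $d_0^{\otimes(n+1)}$ with $\delta_0\otimes\cdots\otimes\delta_n$. There are unital maps $i\colon G\to J_n(M)$ and $\pi\colon J_n(M)\to G$, and an $A$-linear map $h$ of degree $-1$, such that*
$$\pi i=1,\qquad 1-i\pi=dh+hd,\qquad \pi h=0,\quad hi=0,\quad h^2=0.$$

*Proof.* Fix contractions of the $\Omega_S$ onto their cohomology satisfying these identities, with $1$ representing the generator of $H(\Omega_\emptyset)$. They give a contraction $(i_0,\pi_0,h_0)$ of $(J_n(M),\partial)$ onto $A\oplus N$. The perturbation lemma [8] gives a contraction for $\partial+\delta$ by the finite sums
$$i=\sum_{k\ge0}(-h_0\delta)^ki_0,\qquad \pi=\sum_{k\ge0}\pi_0(-\delta h_0)^k,\qquad h=\sum_{k\ge0}(-h_0\delta)^kh_0.\tag{2}$$
It adds $\pi_0\delta i$ to the differential of $A\oplus N$.

To pass from $N$ to $A$, each defect must be applied exactly once. The added term is therefore $c\,\delta_0\otimes\cdots\otimes\delta_n$, where $c\in\mathbb Q$ depends only on the fixed contractions. Consider the universal circle bundle, with model
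$$A=\mathbb Q[a],\qquad M=A\otimes\Lambda x,\qquad dx=a.\tag{3}$$
Its $n$th join has the homotopy type of $\mathbb CP^n$, so has finite dimensional cohomology. Hence $c\ne0$. Rescale the generator of $H^n(\Omega_{\{0,\dots,n\}})$ so that $c$ is the sign in $*^nM$. ∎

We keep these contractions throughout, and write $\pi=(e,\nu)$ for the components in $A$ and $N$. By (2), $\nu$ factors through the summand $S=\{0,\dots,n\}$, where it is induced by a fixed linear functional on $\Omega_S$.

## 3 Splittings with nilpotent defect

We now show that $e$ becomes multiplicative, on a suitable subalgebra, when the defects are sufficiently nilpotent. Let $K$ be the kernel of the morphism $J_n(M)\to M$ given by evaluation at $t_n=0$.

**Proposition 3.1.** *Let $n\ge1$. Suppose that $\delta_0,\dots,\delta_n$ take values in a differential ideal $\mathfrak a\subset A$ with $\mathfrak a^{n+1}=0$.*

(a) *The map $e$ is a chain map. There is a subalgebra $U=A\oplus U^+\subset J_n(M)$, whose inclusion is a quasi-isomorphism, such that $e|_U$ is an algebra morphism with kernel $U^+$.*

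(b) *If $\mathfrak a^n=0$, then $U^+\subset K$, and $U^+\cdot U^+$ lies in an acyclic submodule $L\subset U^+$.*

*Proof.* Since $\delta_0\otimes\cdots\otimes\delta_n=0$, the module $G$ is the direct sum of $A$ and $N$. So $e$ is a chain map.

Write $J=J_n(M)$, and let $J^{(k)}$ be its part of form degree $k$. With $\mathfrak a^j=A$ for $j\le0$, put
$$F^mJ=\sum_{j+k\ge m}\mathfrak a^jJ^{(k)},\qquad F^mG=\mathfrak a^m\oplus\mathfrak a^{m-n}N.$$
The filtration of $J$ is multiplicative and stable under $d$. The maps $i_0$ and $\pi_0$ preserve filtration, $\delta$ raises it by at least one, and $h_0$ lowers it by at most one. By (2), $i$ and $\pi$ preserve filtration and $h$ lowers it by at most one.

Define
$$Z=F^{2n}J\cap\ker\pi,\qquad L=Z+hZ,\qquad U^+=i(N)\oplus L.$$
On $\ker\pi$ we have $dh+hd=1$. Thus $L\subset\ker\pi$ is stable under both $d$ and $h$, and is acyclic. Hence $U=i(G)\oplus L\to J$ is a quasi-isomorphism, and $U^+$ is the kernel of $e|_U$.

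Since $2n-1\ge n$, we have $U^+\subset F^nJ$. For $w\in F^{2n}J$, the element $w-i\pi w$ lies in $Z$, while $\pi w$ lies in $\mathfrak a^{2n}\oplus\mathfrak a^nN=\mathfrak a^nN$. Therefore
$$U^+\cdot U^+\subset F^{2n}J\subset i(\mathfrak a^nN)\oplus L\subset U^+.$$
This proves (a).

If $\mathfrak a^n=0$, the same inclusions give $U^+\cdot U^+\subset L$. Moreover, $F^nJ$ then has no part of form degree zero, so it lies in $K$. ∎

Such splittings always exist after base change to a join. Let $g\in P^0$ satisfy $g(0)=0$ and $g(1)=1$. Put
$$u_0=g(t_1)\cdots g(t_n),\qquad u_k=(1-g(t_k))\,g(t_{k+1})\cdots g(t_n)\quad(1\le k\le n).$$
For $m\in M$, write $m^{(k)}$ for $m$ placed in the $k$th tensor factor, and define
$$\tau_g(m)=\sum_{k=0}^nu_k\,m^{(k)}.$$
This is $(1-g(t_n))m^{(n)}$ plus $g(t_n)$ times the corresponding element of $J_{n-1}(M)$. So it belongs to $J_n(M)$, by induction. The map $\tau_g$ is $A$-linear, sends $1$ to $1$, and satisfies
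$$(\tau_gd-d\tau_g)(m)=-\sum_{k=0}^ndu_k\,m^{(k)}.\tag{4}$$
The right side lies in the differential ideal of elements of positive form degree. The $(n+1)$st power of this ideal is zero.

## 4 Realizing joins of module maps

In this section we prove the main result.

**Theorem 4.1.** *Let $n\ge1$, and let $f\colon M\to M'$ be a unital map between semifree $A$-algebras, not assumed multiplicative. There is a morphism*
$$\Phi\colon J_n(M)\to J_n(M')$$
*in the homotopy category of $A$-algebras with the following property. Its underlying module morphism is represented by a unital map $*^nM\to *^nM'$ that induces $s^{-n}\bar f^{\otimes(n+1)}$ on the quotients by $A$.*

*In particular, $\Phi$ is an isomorphism if $f$ is a quasi-isomorphism.*

*Proof.* Put $C=J_n(M')$.

**Step 1: Construction of $\Phi$.** For $0\le j\le n$, let $g_j$ be $0$ on $[0,\frac j{n+1}]$, be $1$ on $[\frac{j+1}{n+1},1]$, and be linear in between. The map $\tau_{g_j}f\colon M\to C$ extends $C$-linearly to a splitting $r_j$ of the $C$-algebra $M\otimes_AC$.

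Since $f$ is a chain map, (4) shows that the defects $\delta_j$ take values in an ideal $\mathfrak a\subset C$ with $\mathfrak a^{n+1}=0$. Proposition 3.1(a), applied over $C$, gives morphisms of $A$-algebras
$$J_n(M)\longrightarrow J_n(M)\otimes_AC\xleftarrow{\ \sim\ }U\xrightarrow{\ e\ }C.$$
These define $\Phi$.

Let $i\colon *^nM\to J_n(M)$ and $\pi'=(e',\nu')\colon C\to *^nM'$ be the maps of Lemma 2.4 over $A$, formed using the standard splitting in every factor. Since $e$ is a chain map on all of $J_n(M)\otimes_AC$, the module morphism underlying $\Phi$ is represented by the unital map
$$\phi(w)=\pi'e(i(w)\otimes1).$$

**Step 2: The induced map on the quotients.** Take $w=s^{-n}x_0\otimes\cdots\otimes x_n$ with $x_j\in X$. By (2), $i(w)$ is a sum of terms in which some $x_j$ are replaced by $d_0x_j$. The coefficients are fixed forms.

To apply $e$, write each remaining $x_j$ as $(x_j-r_jx_j)+r_jx_j$. By (2) again, $e$ applies $\delta_j$ to each factor $x_j-r_jx_j$, and applies a fixed linear functional to the form. Thus $e(i(w)\otimes1)$ is a linear combination of products in $C$ of the form
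$$(b_0\otimes\cdots\otimes b_n)(x_0\otimes\cdots\otimes x_n),\qquad b_j\in\{d_0,r_j,\delta_j\}.\tag{5}$$
The coefficients are rational numbers independent of $A$, $M$, $M'$ and $f$.

Write $u_{jk}$ for the function $u_k$ associated with $g_j$. Then
$$r_jx=\sum_ku_{jk}(fx)^{(k)},\qquad \delta_jx=-\sum_kdu_{jk}(fx)^{(k)}.$$
Expand (5) using these formulas. The map $\nu'$ kills any term having a tensor factor in $A$. So a surviving term contains no $d_0$, and places $fx_0,\dots,fx_n$ in the $n+1$ factors according to a permutation.

Suppose this permutation has an inversion: $j<j'$ are placed in factors $k>k'$. In the variable $t_k$, the coefficient then contains one of $1-g_j$, $dg_j$ and one of $g_{j'}$, $dg_{j'}$. The first two forms vanish to the right of $\frac{j+1}{n+1}$, and the last two vanish to its left. The coefficient is therefore zero.

Only the identity permutation remains. Hence $\phi$ induces $\lambda\,s^{-n}\bar f^{\otimes(n+1)}$ on the quotients, for a number $\lambda$ independent of $A$, $M$, $M'$ and $f$.

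**Step 3: The constant.** Take $M=M'$ as in (3), and $f=1$. Then $*^nM=A\oplus Av$, where $v$ has odd degree and $dv=\pm a^{n+1}$. As $A$ is evenly graded, $\phi(v)=\lambda v$. Since $\phi$ is a unital chain map, $\lambda=1$.

Finally, if $f$ is a quasi-isomorphism, so is $\bar f$. Its tensor powers are then quasi-isomorphisms, because the modules are semifree. The five lemma shows that $\phi$ is a quasi-isomorphism. ∎

**Corollary 4.2.** *If two fibrations $p$ and $p'$ over $B$ have a common module model, then the rationalizations of $j^np$ and $j^np'$ are fiber homotopy equivalent for every $n\ge1$.*

*Proof.* Their relative Sullivan models are related by a unital quasi-isomorphism of modules. Apply Theorem 4.1 and Proposition 2.3, and pass to spatial realizations. ∎

**Remark 4.3.** The corollary extends neither to $n=0$ nor to joins of two unrelated fibrations. Let $B=BSO(3)\times BS^3$, and let $V$ and $V'$ be the standard vector bundles of ranks $3$ and $4$. The sphere bundle $S(V)$ and the product $B\times S^2$ have the common module model $A\oplus Ax$, with $|x|=2$ and $dx=0$.

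An oriented bundle of rank $2k+1$ has sphere bundle cohomology $H^*(B)[y]/(y^2-p_k)$. This $H^*(B)$-algebra detects whether the Pontryagin class $p_k$ vanishes. Here
$$p_1(V)\ne0,\qquad p_3(V\oplus V')=p_1(V)p_2(V')\ne0,\qquad p_3(\mathbb R^3\oplus V')=0.$$
So the two $S^2$-bundles are rationally inequivalent over $B$, and so are their joins with $S(V')$.

## 5 Rational sectional category

The preceding constructions give an exact criterion for $\operatorname{secat}_0$ in terms of any module model. Recall that, for a relative Sullivan model $M$, one has $\operatorname{secat}_0p\le n$ if and only if there is a morphism $J_n(M)\to A$ in the homotopy category of $A$-algebras. This is the algebraic form of the join criterion [11, 4].

**Theorem 5.1.** *Let $M$ be any module model of $p$, and let $n\ge1$. The following are equivalent.*

(i) *$\operatorname{secat}_0p\le n$.*

(ii) *There are a quasi-isomorphism of algebras $A\to A'$ and a splitting of $M\otimes_AA'$ whose defect $d_0$ satisfies $d_0x_0\cdots d_0x_n=0$ for all $x_0,\dots,x_n$.*

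*Proof.* Precomposing a splitting with a unital map precomposes its defect with that map. So (ii) does not depend on the module model, and we may take $M$ to be a relative Sullivan model.

Assume (ii). The image of $d_0$ is a differential ideal with zero $(n+1)$st power. Proposition 3.1(a) gives morphisms of $A$-algebras
$$J_n(M)\to J_n(M)\otimes_AA'\xleftarrow{\sim}U\to A'\xleftarrow{\sim}A,$$
which prove (i).

Assume (i). A relative Sullivan model $T\to J_n(M)$ then admits an $A$-algebra morphism $T\to A$. Factor this morphism as a cofibration $T\to A''$ followed by a quasi-isomorphism, and set $A'=J_n(M)\otimes_TA''$. Pushouts along cofibrations preserve quasi-isomorphisms, so $A\to A'$ is a quasi-isomorphism. By (4), the composite of $\tau_g$ with $J_n(M)\to A'$ extends to the required splitting. ∎

**Corollary 5.2.** *Let $M$ and $M'$ be module models of fibrations $p$ and $p'$ over $B$. If there is a unital map $M\to M'$, then*
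$$\operatorname{secat}_0p\le\max(1,\operatorname{secat}_0p').$$
*In particular, $\max(1,\operatorname{secat}_0p)$ is determined by any module model of $p$.*

*Proof.* Precompose the splitting in Theorem 5.1(ii) with the given map. ∎

The two $S^2$-bundles in Remark 4.3 show that the $1$ is needed. The product has a section, whereas $S(V)$ has no rational section because $p_1(V)$ is not a square.

## 6 Linear joins

We next determine the algebra structure of the joins above $\operatorname{Msecat}p$. For a module $Q$, let $A\ltimes Q$ be the algebra $A\oplus Q$ with $Q\cdot Q=0$.

**Definition 6.1.** An $A$-algebra is *linear* if it is weakly equivalent to some $A\ltimes Q$. A fibration is *linear* if its relative Sullivan model is.

This notion does not depend on the model of the base. Indeed, derived base change along a quasi-isomorphism is an equivalence that preserves trivial extensions. If $j^np$ is linear, Theorem 2.1 identifies $Q$ with $N$ in $D(A)$, and also gives $\operatorname{Msecat}p\le n$.

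**Lemma 6.2.** *Let $T=A\otimes\Lambda W$ be a minimal relative Sullivan algebra of finite type, with $A^0=\mathbb Q$ and $W=W^{\ge2}$. Suppose that $T$ has an $A$-linear derivation $\theta$ of degree $0$ that commutes with $d$ and induces the identity of $T/A$ in $D(A)$. Then $T$ is linear.*

*Proof.* Since $T/A$ is semifree, the induced derivation of $\Lambda W$ is the identity on $H^+(\Lambda W)$. We claim that its eigenvalues on $\Lambda^+W$ are positive integers.

Suppose this holds below degree $k$. It then holds on the decomposables of degrees $k$ and $k+1$. In $(\Lambda W)^k$ the boundaries are decomposable, the cocycles modulo boundaries have eigenvalue $1$, and the quotient by the cocycles embeds in the decomposables of degree $k+1$. This proves the claim.

Filtering by the degree in $A$ shows that the eigenvalues on $T/A$ are also positive integers. The generalized eigenspaces therefore give a decomposition into differential $A$-modules
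$$T=A\oplus T_1\oplus T_2\oplus\cdots,\qquad T_jT_k\subset T_{j+k}.$$
As $\theta$ is the identity on $H(T/A)$, the ideal $\bigoplus_{k\ge2}T_k$ is acyclic. The quotient by this ideal is $A\ltimes T_1$. ∎

Take $A$ to be the minimal Sullivan model of $B$, and $M$ to be a minimal relative Sullivan model of $p$. Put $I=s^{-1}\bar M$, so that there is an exact triangle
$$I\xrightarrow{\ \varepsilon\ }A\longrightarrow M.$$
The module $I$ is semifree on generators of degree at least $2$. The join $*^nM$ is the cone of $\varepsilon^{\otimes(n+1)}$. Thus Theorem 2.1 says that
$$\operatorname{Msecat}p\le n\iff\varepsilon^{\otimes(n+1)}=0\text{ in }D(A).\tag{6}$$
The hypothesis of the next theorem is a module analogue of a bound on relative category; compare [5].

**Theorem 6.3.** *Let $n\ge1$. If $1_I\otimes\varepsilon^{\otimes n}\colon I^{\otimes(n+1)}\to I$ is zero in $D(A)$, then $j^np$ is linear.*

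*Proof.* Put $J=J_n(M)$ and $C=J_{n-1}(M)$. A subscript $C$ will denote $-\otimes_AC$. Let $\psi\colon T=A\otimes\Lambda W\to J$ be a minimal relative Sullivan model. The fiber of $j^np$ is simply connected and of finite type, so it suffices to construct a derivation as in Lemma 6.2. All derivations below have degree $0$ and commute with $d$.

**Step 1: A derivation after base change.** The map $\tau_g\colon M\to C$ gives a splitting of $M_C$ whose defect lies in an ideal with zero $n$th power. Proposition 3.1(b) provides $U=C\oplus U^+\subset J_C$, with $U^+\subset K_C$ and $U^+\cdot U^+\subset L$. The projection $U\to U^+/L$ is therefore a derivation.

Choose a cofibrant $C$-algebra $T'$ and a quasi-isomorphism $\chi'\colon T'\to U$. Lifting through the surjective quasi-isomorphism
$$U\ltimes U^+\to U\ltimes(U^+/L)$$
gives a derivation $\theta'\colon T'\to U^+$ that agrees modulo $L$ with the $U^+$-component of $\chi'$. Since $L$ is acyclic, $\theta'$ and $\chi'$ induce the same morphism $T'/C\to J_C/C$ in $D(C)$.

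Factor the map $T'\otimes_AT\to J_C$ defined by $\chi'$ and $\psi$ as a cofibration followed by a quasi-isomorphism $\chi''\colon T''\to J_C$. Then $T'\to T''$ is an acyclic cofibration. Lifting against $J_C\ltimes K_C\to J_C$ extends $\theta'$ to a derivation $\theta''\colon T''\to K_C$. Because $T'/C\to T''/C$ is a quasi-isomorphism, $\theta''$ and $\chi''$ still induce the same morphism to $J_C/C$.

Restricting to $T$, we obtain an $A$-linear derivation $\theta_1\colon T\to K_C$ such that
$$T/A\xrightarrow{\ \theta_1\ }K_C\longrightarrow(J/A)_C\quad\text{equals }\psi\otimes1\text{ in }D(A).\tag{7}$$

**Step 2: A retraction.** Let
$$\tilde A=\{\omega\in P\otimes M:\omega(1)\in A\},\qquad \tilde I=\{\omega\in\tilde A:\omega(0)=0\}.$$
Then $A\to\tilde A$ is a quasi-isomorphism, and $\tilde I\cong I$ in $D(A)$. Definition 2.2 gives
$$K=C\otimes_A\tilde I,\qquad J=\tilde A+K\subset C\otimes_A\tilde A.$$
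In particular, there is a quasi-isomorphism $q\colon J/A\to J/\tilde A=(C/A)\otimes_A\tilde I$.

The module $C$ is the cone of $\varepsilon^{\otimes n}$. By hypothesis, $\tilde I\to\tilde I_C$ therefore has a retraction in $D(A)$. Restriction $D(\tilde A)\to D(A)$ is an equivalence, so there is a retraction $\rho$ in $D(\tilde A)$. Tensoring on the left with $C$ gives a morphism
$$C\otimes\rho\colon K_C\to K$$
in $D(C\otimes_A\tilde A)$, and hence in $D(T)$.

**Step 3: The derivation of $T$.** The module of Kähler differentials of $T$ over $A$ is semifree over $T$. Thus morphisms out of it in $D(T)$ are represented by derivations. Compose $\theta_1$ with $C\otimes\rho$, the inclusion $K\to J$, and the inverse of $\psi$ in $D(T)$. This gives a derivation $\theta$ of $T$.

Using (7), we have the following equalities of morphisms from $T/A$ in $D(A)$:
$$q\psi\theta=((C/A)\otimes\rho)\,q_C\,\theta_1=((C/A)\otimes\rho)(q\psi\otimes1)=q\psi.$$
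Since $q\psi$ is an isomorphism, $\theta$ induces the identity of $T/A$. Lemma 6.2 completes the proof. ∎

**Corollary 6.4.** *If $n>\operatorname{Msecat}p$, then $A\ltimes s^{-n}\bar M^{\otimes_A(n+1)}$ is an algebra model of $j^np$. If $n<\operatorname{Msecat}p$, then $j^np$ is not linear.*

*Proof.* The first statement follows from (6) and Theorem 6.3. The second was noted after Definition 6.1. ∎

**Example 6.5.** For every $n\ge1$ there is a fibration with $\operatorname{Msecat}p=\operatorname{secat}p=n$ whose $n$th join is not linear.

Let $B$ be the $4n$-skeleton of $\mathbb HP^\infty\times\mathbb HP^\infty$, and let $p$ be the restriction of the universal $S^3\times S^3$-bundle. Put $H=\mathbb Q[a,b]$ with $|a|=|b|=4$, and $M_H=H\otimes\Lambda(x,y)$ with $dx=a$ and $dy=b$. Then $p$ has the model
$$A=H/(a,b)^{n+1}\longrightarrow M=A\otimes_HM_H.$$
The class $a$ lies in $\ker p^*$, its $n$th power is non-zero, and $\operatorname{cat}B\le n$. Both invariants therefore equal $n$, by [14, Theorem 5.2].

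Consider the semifree $H$-algebra
$$Q=H\otimes\Lambda(x,y)\otimes\mathbb Q[\xi,\zeta]/(\xi,\zeta)^{n+1},\qquad dx=a-\xi,\quad dy=b-\zeta.$$
By (4), there is an $H$-algebra morphism $Q\to J_n(M_H)$ with
$$x\mapsto\tau_gx,\quad y\mapsto\tau_gy,\quad \xi\mapsto a-d\tau_gx,\quad\zeta\mapsto b-d\tau_gy.$$
Reducing $e$ modulo $(a,b)^{n+1}$ gives a chain map $J_n(M_H)\to A$. The composite $Q\to A$ is $H$-linear and preserves $1$. It is a quasi-isomorphism, since the cohomology of $Q$ is $H/(a,b)^{n+1}$. So $Q\to J_n(M_H)$ is split injective in $D(H)$, and $A\otimes_HQ\to J_n(M)$ is injective in cohomology.

In $A\otimes_HQ$, the elements
$$\alpha=x\sum_{i=0}^na^{n-i}\xi^i,\qquad\beta=y\sum_{j=0}^nb^{n-j}\zeta^j$$
are cocycles of odd degree, and
$$\alpha\beta=xy\sum_{i+j=n}a^jb^i\xi^i\zeta^j\ne0.$$
No boundary has a component divisible by $xy$. Thus the join has two odd cohomology classes with non-zero product. This cannot happen in a trivial extension of the evenly graded algebra $A$.

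## 7 Category and topological complexity

We finish by showing that the phenomenon of Example 6.5 does not occur for the two path fibrations. As in [14], we have $\operatorname{Mcat}X=\operatorname{Msecat}ev_1$ and $\operatorname{MTC}(X)=\operatorname{Msecat}ev_{0,1}$. Tensor products over $A$ in this section are derived.

**Lemma 7.1.** *Let $p=ev_{0,1}$, and suppose that $H^*(X)$ is finite dimensional. If a morphism $\varphi\colon Q\to A$ in $D(A)$ satisfies $\varphi\otimes\varepsilon=0$, then $\varphi\otimes1_I=0$.*

*Proof.* Choose a finite dimensional algebra model $R$ of $X$. We may replace $A$ by $R\otimes R$, and $A\to M$ by the multiplication $A\to R$.

By hypothesis, the composite $Q\to A\to\operatorname{RHom}_A(I,A)$ is zero. So $\varphi$ factors through the morphism
$$\gamma\colon Y=\operatorname{RHom}_A(R,A)\to A.$$
The object $Y$ is an $R$-module, which we may take to be semifree over $R$. It suffices to show that $\gamma\otimes1_I=0$.

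Write $R^\vee$ for the linear dual of $R$. The exact functor $Z\mapsto R\otimes Z=\operatorname{Hom}(R^\vee,Z)$ takes modules over the second copy of $R$ to $A$-modules. Its left adjoint tensors with $R^\vee$ over the first copy. Since $A=R\otimes R$ is in its image, $\gamma$ factors through the unit
$$\eta_Y\colon Y\to R\otimes(R^\vee\otimes_RY).$$
This unit is obtained from $\eta_R\colon R\to R\otimes R^\vee$ by applying $-\otimes_A(R\otimes Y)$. It therefore suffices to show that $\eta_R\otimes1_I=0$.

The map $1_R\otimes\varepsilon$ is zero, because $R\to R\otimes_AR$ has a retraction. Hence the composite
$$R\otimes_AI\xrightarrow{\ \eta_R\otimes1_I\ }(R\otimes R^\vee)\otimes_AI\xrightarrow{\ 1\otimes\varepsilon\ }R\otimes R^\vee$$
is zero. So $\eta_R\otimes1_I$ factors through
$$s^{-1}(R\otimes R^\vee)\otimes_AR\cong s^{-1}R^\vee.$$
This module is concentrated in degrees at most $1$. The source $R\otimes_AI\cong M\otimes_AI$ has a semifree model generated in degrees at least $2$. The morphism is therefore zero. ∎

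**Theorem 7.2.** *Let $X$ be simply connected and of finite type, and let $n\ge1$.*

(i) *The join $j^nev_1$ is linear if and only if $n\ge\operatorname{Mcat}X$.*

(ii) *If $H^*(X)$ is finite dimensional, then $j^nev_{0,1}$ is linear if and only if $n\ge\operatorname{MTC}(X)$.*

*Proof.* Necessity is part of Corollary 6.4. Conversely, the inequalities give $\varepsilon^{\otimes(n+1)}=0$ by (6). We check the hypothesis of Theorem 6.3.

In case (i), $M\cong\mathbb Q$ in $D(A)$. The map $1_I\otimes\varepsilon^{\otimes n}$ therefore factors through $s^{-1}\mathbb Q$. It is zero because $I^{\otimes(n+1)}$ is semifree on generators of degree greater than $1$.

In case (ii), apply Lemma 7.1 to $\varphi=\varepsilon^{\otimes n}$. ∎

**Remark 7.3.** A linear fibration has a rational section. Part (i) thus contains Hess's theorem [15], which was not used in the proof. Example 6.5 shows that, for joins in general, linearity is strictly stronger than the existence of a section.

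## References

[1] R Bott, *On a topological obstruction to integrability*, Proc. Sympos. Pure Math. 16 (1970) 127–131.

[2] A K Bousfield, V K A M Gugenheim, *On PL de Rham theory and rational homotopy type*, Mem. Amer. Math. Soc. 179 (1976).

[3] J G Carrasquel-Vera, *The rational sectional category of certain maps*, arXiv:1503.07314.

[4] J G Carrasquel-Vera, *Rational methods applied to sectional category and topological complexity*, arXiv:1703.02791.

[5] J G Carrasquel-Vera, J M García Calcines, L Vandembroucq, *Relative category and monoidal topological complexity*, arXiv:1403.8089.

[6] J G Carrasquel-Vera, T Kahl, L Vandembroucq, *Rational approximations of sectional category and Poincaré duality*, arXiv:1410.1689.

[7] J G Carrasquel-Vera, P-E Parent, L Vandembroucq, *Module sectional category of products*, arXiv:1601.06575.

[8] M Crainic, *On the perturbation lemma, and deformations*, arXiv:math/0403266.

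[9] J L Dupont, *Curvature and characteristic classes*, Lecture Notes in Math. 640, Springer (1978).

[10] M Farber, *Topological complexity of motion planning*, Discrete Comput. Geom. 29 (2003) 211–221.

[11] A Fassò Velenik, *Relative homotopy invariants of the type of the Lusternik–Schnirelmann category*, PhD thesis, FU Berlin (2002).

[12] Y Félix, S Halperin, *Rational LS category and its applications*, Trans. Amer. Math. Soc. 273 (1982) 1–38.

[13] Y Félix, S Halperin, J-C Thomas, *Rational homotopy theory*, Graduate Texts in Mathematics 205, Springer (2001).

[14] L Fernández Suárez, P Ghienne, T Kahl, L Vandembroucq, *Joins of DGA modules and sectional category*, Algebr. Geom. Topol. 6 (2006) 119–144; arXiv:0902.4823.

[15] K P Hess, *A proof of Ganea's conjecture for rational spaces*, Topology 30 (1991) 205–214.

[16] A Schwarz, *The genus of a fiber space*, Amer. Math. Soc. Transl. 55 (1966) 49–140.

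[17] D Stanley, *The sectional category of spherical fibrations*, Proc. Amer. Math. Soc. 128 (2000) 3137–3143.

[18] D Sullivan, *Infinitesimal computations in topology*, Publ. Math. IHÉS 47 (1977) 269–331.
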